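# A short proof that the Schrödinger equation can be controlled by deforming its domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duca, Joly and Turaev proved that the Dirichlet Schrödinger equation in dimension $d\ge2$ is globally approximately controllable by smooth deformations of the domain. We give a short elementary proof. A fast deformation cuts the domain into small cubes, two of which are left joined. After an explicit waiting time, the cut is undone. On step functions this acts as a complex reflection of order four, and these reflections suffice for control. The proof uses no adiabatic theorem, no genericity theorem and no spectral perturbation theory. It applies to every bounded connected open set.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded open set. A *motion* is a $C^\infty$ family $(h_t)_{0\le t\le T}$ of diffeomorphisms of $\mathbb R^d$, equal to the identity outside a fixed ball and independent of $t$ near $t=0$ and near $t=T$. It is a *loop* if $h_0=h_T=\mathrm{id}$. We consider

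$$
i\partial_tu=-\Delta u\ \text{ in }\Omega(t):=h_t(\Omega),\qquad u=0\ \text{ on }\partial\Omega(t). \tag{1}
$$

Throughout, $\|\cdot\|$ is the $L^2$ norm.

**Theorem 1.** *Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be bounded, open and connected. Let $u_0,u_1\in L^2(\Omega)$ have the same norm, and let $\varepsilon>0$. Then there is a loop for which the solution of (1) with $u(0)=u_0$ satisfies $\|u(T)-u_1\|\le\varepsilon$.*

### Previous results

When $\Omega$ has $C^2$ boundary or is a $C^2$-curved polyhedron, Theorem 1 is the main theorem of Duca, Joly and Turaev [10, Theorem 1.1]. Theirs is the only proof I know. It transfers mass between eigenmodes by tunnelling at near-crossings of eigenvalues of dumbbell domains. Besides the analysis of these near-crossings, it uses:

- an adiabatic theorem for moving domains [9];
- $H^1$ and continuity estimates for (1) that are uniform in the reference domain;
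- generic simplicity of the Dirichlet spectrum (Micheletti, Uhlenbeck);
- the existence of paths of domains that avoid multiple eigenvalues (Teytel);
- generic rational independence of the eigenvalues (Privat and Sigalotti);
- spectral convergence under singular perturbation of the domain (Arendt and Daners).

The last four results are stated, with references, in [10, §3].

Other results concern special geometries. For an interval, Beauchard [3] proved exact controllability between neighbourhoods of eigenstates, and Balmaseda, Lonigro and Pérez-Pardo [2] proved global approximate controllability. Moyano [13] studied radial data in a disc.

### What is new

The main contribution is the proof of Theorem 1 in Sections 3–5, which uses none of the six tools above. Beyond textbook facts, it needs only the existence of the unitary flow of (1), which is already needed to state the theorem. The only eigenfunctions that appear are products of sines. The proof has three steps.

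1. Loops can imitate the free evolution in any finite union of disjoint boxes in $\Omega$.
2. For a grid of cubes with one wall removed, this evolution, at a suitable time, multiplies one step function by $-i$ and fixes all step functions orthogonal to it.
3. The closed group generated by these operators is transitive on the unit sphere of a space of step functions containing approximations of $u_0$ and $u_1$.

Theorem 1.1 of [10] places no condition on the speed of the deformation, but the deformations built there are slow. Ours are fast and do not follow eigenstates. A rescaling recovers a uniformly small speed. This is part (b) of the following complement, which is proved in Section 6 and is not used for Theorem 1.

**Theorem 2.** *Let $\Omega$ be as in Theorem 1 and let $\delta>0$.*

*(a) Given two finite orthonormal families of the same size in $L^2(\Omega)$, a single loop steers each member of the first to within $\delta$ of the corresponding member of the second.*

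*(b) In Theorem 1 one can require $\sup_{t,x}|\partial_th_t(x)|\le\delta$.*

*(c) Alternatively, in Theorem 1 one can require $T\le\delta$.*

To my knowledge, parts (a) and (c), and the removal of all boundary regularity, are new.

### Sources of the ideas

Nearly disconnecting the domain is an idea of Turaev [15], developed in [10]. We combine it with the sudden approximation of quantum mechanics and with fractional revivals in the infinite square well [1]. Building unitary operators from two-mode gates goes back to Reck et al. [14]. Bouland and Aaronson [5] showed that one fixed beam splitter suffices, and Morey et al. [12] combine revivals with phase gates in finite spin networks. The algebraic-integer argument in Lemma 5 is familiar from quantum computing [6]. The bookkeeping with attainable operators follows [4]. No result of these papers is assumed.

## 2. Solutions and attainable operators

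Functions are extended by zero to $\mathbb R^d$, and $\langle f,g\rangle=\int f\bar g$. For an open set $O$, let $\Delta_O$ be its Dirichlet Laplacian, with form domain $H^1_0(O)$. Lebesgue measure is written $|\cdot|$.

Solutions of (1) are defined as in [9, 10]. Put $h_t^\sharp u=|\det Dh_t|^{1/2}\,u\circ h_t$ and $X_t=(\partial_th_t)\circ h_t^{-1}$. Then (1) means that $v=h_t^\sharp u$ solves

$$
i\partial_tv=h_t^\sharp\Big(-\Delta+iX_t\cdot\nabla+\tfrac i2\operatorname{div}X_t\Big)(h_t^\sharp)^{-1}v \tag{2}
$$

in $\Omega$, with Dirichlet conditions. The operators on the right are given by closed semibounded forms with the fixed domain $H^1_0(\Omega)$, depending smoothly on $t$. By [9, Theorem 1.1], which requires no regularity of $\Omega$, equation (2) generates a unitary flow of weak solutions in $L^2(\Omega)$. We use three immediate consequences.

- **(S1)** Each motion has a unitary propagator $L^2(\Omega(0))\to L^2(\Omega(T))$. Concatenating motions composes their propagators.
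- **(S2)** Holding the domain still at $\Omega'$ for a time $\tau$ gives the propagator $e^{i\tau\Delta_{\Omega'}}$.
- **(S3)** If every $h_t$ is the identity on an open set $O\subset\Omega$, then $u=v$ on $O$ and (2) is the free equation there. Thus $\frac d{dt}\langle u,\psi\rangle=i\langle u,\Delta\psi\rangle$ for all $\psi\in C_c^\infty(O)$.

Let $F$ be a closed subspace of $L^2(\Omega)$. A unitary operator $A:F\to F$ is *attainable* if, for every finite set $S\subset F$ and every $\eta>0$, some loop has a propagator $U$ with $\|Uf-Af\|<\eta$ for all $f\in S$.

A unitary strong limit of attainable operators on $F$ is clearly attainable. So is a product, because

$$
\|UU'f-AA'f\|\le\|U'f-A'f\|+\|(U-A)A'f\|.
$$

## 3. Cutting the domain into boxes

A *box* is a product of $d$ bounded open intervals. The next lemma is where we need $d\ge2$.

**Lemma 3.** *Let $O\subset\Omega$ be a finite union of boxes with pairwise disjoint closures, and let $\eta>0$. There is a motion $(h_t)_{0\le t\le1}$ such that $h_0=\mathrm{id}$, every $h_t$ is the identity on $O$, and $|h_1(\Omega)\setminus O|<\eta$.*

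*Proof.* Let $B$ be an open ball containing $\overline\Omega$, and put $W=B\setminus\overline O$. The set $W$ is connected, and remains so when finitely many points are removed. Indeed, a path can be diverted around a box or a point along the boundary of a slightly larger box, and that boundary is connected since $d\ge2$.

Let $\mathcal D$ be the group generated by the flows of smooth vector fields compactly supported in $W$. Running the flows one after another shows that each element of $\mathcal D$ is the endpoint of a motion that starts at the identity and fixes every point outside $W$.

By Vitali's covering theorem, there are disjoint closed balls $B_1,\dots,B_m\subset W$ with $|W\setminus\bigcup B_j|<\eta$. Some $g\in\mathcal D$ sends all their centres into $B\setminus\overline\Omega$. To see this, recall that the flows compactly supported in a connected open set generate a transitive group: cutting off constant vector fields shows that every orbit is open (compare [11, §4]). So we can move the centres one at a time, each within $W$ minus the current positions of the others.

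By continuity, $g$ sends a neighbourhood of each centre outside $\overline\Omega$. Using radial vector fields, choose $k\in\mathcal D$ that shrinks each $B_j$ into this neighbourhood. Then $gk(B_j)\cap\Omega=\emptyset$ for all $j$. Hence $h_1=(gk)^{-1}$ maps $\Omega$ into $B\setminus\bigcup B_j$. Since $|\partial O|=0$, we get $|h_1(\Omega)\setminus O|<\eta$. ∎

**Proposition 4.** *Let $O\subset\Omega$ be a finite union of pairwise disjoint boxes, and let $\tau>0$. Then the operator $A=e^{i\tau\Delta_O}$ on $L^2(O)$ is attainable.*

*Proof.* Assume first that the boxes have disjoint closures. Apply Lemma 3 with $\eta=1/n$ and call the final domain $\Omega_n$. Thus $O\subset\Omega_n$ and $|\Omega_n\setminus O|<1/n$.

Run this motion in time $1/n$, hold the domain still for time $\tau$, and run the motion backwards in time $1/n$. This is a loop, with propagator

$$
U_n=C_n'\,e^{i\tau\Delta_{\Omega_n}}\,C_n,
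$$

where $C_n$ and $C_n'$ are the propagators of the two fast stages. For $f\in L^2(O)$,

$$
\|U_nf-Af\|\le\|C_nf-f\|+\|e^{i\tau\Delta_{\Omega_n}}f-Af\|+\|C_n'Af-Af\|. \tag{3}
$$

We show that each term tends to zero.

*The fast stages.* Let $u$ be the solution during either fast stage, with initial value $\psi\in C_c^\infty(O)$. By conservation of the norm and (S3),

$$
\|u(1/n)-\psi\|^2=2\operatorname{Re}\langle\psi-u(1/n),\psi\rangle\le\frac2n\,\|\psi\|\,\|\Delta\psi\|.
$$

This bound does not depend on how the domain moves outside $O$. By density, $C_n$ and $C_n'$ tend strongly to the identity on $L^2(O)$.

*The waiting stage.* The space $L^2(O)$ has an orthonormal basis of eigenfunctions of $-\Delta_O$, each a product of sines on one box and zero elsewhere. It suffices to treat one of them, $\phi$, with eigenvalue $\lambda$. Multiplying the product of sines by a cutoff gives a real function $\Phi\in C_c^\infty(\mathbb R^d)$ with $\Phi=\phi$ on $O$.

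Since $\phi\in H^1_0(O)\subset H^1_0(\Omega_n)$, the function $u(t)=e^{it\Delta_{\Omega_n}}\phi$ lies in $H^1_0(\Omega_n)$, with $\|u\|=1$ and $\|\nabla u\|^2=\lambda$. In particular, $\int_{\Omega_n}(\nabla u\cdot\nabla\Phi+u\,\Delta\Phi)=0$. Therefore $c(t)=\langle u(t),\phi\rangle$ satisfies

$$
ic'-\lambda c=\int_O(\nabla u\cdot\nabla\Phi+u\,\Delta\Phi)=-\int_{\Omega_n\setminus O}(\nabla u\cdot\nabla\Phi+u\,\Delta\Phi).
$$

By Cauchy–Schwarz,

$$
|ic'-\lambda c|\le\big(\sqrt\lambda\,\|\nabla\Phi\|_\infty+\|\Delta\Phi\|_\infty\big)\,n^{-1/2}.
$$

As $c(0)=1$, it follows that $e^{i\lambda\tau}c(\tau)\to1$. Hence

$$
\|u(\tau)-A\phi\|^2=2-2\operatorname{Re}\big(e^{i\lambda\tau}c(\tau)\big)\longrightarrow0.
$$

By (3), $A$ is attainable.

*Boxes that touch.* In general, shrink each box about its centre by the same factor $r<1$. This gives a union $O_r$ of boxes with disjoint closures. Let $S_r:L^2(O)\to L^2(O_r)$ be the corresponding unitary rescaling. Then

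$$
e^{ir^2\tau\Delta_{O_r}}S_rf=S_rAf.
$$

By the first case, for any finite set of functions $f$, one loop sends each $S_rf$ as close as we wish to $S_rAf$. As $r\to1$, we have $S_rf\to f$ and $S_rAf\to Af$ in $L^2$. Since propagators are isometries, $A$ is attainable. ∎

## 4. Reflections of order four

For a unit vector $a$ in a complex Hilbert space, define

$$
R_af=f-(1+i)\langle f,a\rangle a.
$$

This unitary operator multiplies $a$ by $-i$ and fixes $a^\perp$. Call two unit vectors $a,b$ *adjacent* if $\langle a,b\rangle=\frac12$.

**Lemma 5.** *Let $\mathcal A$ be a finite set of at least two unit vectors whose adjacency graph is connected, and let $V$ be its span. Then the closed subgroup $G\subset U(V)$ generated by the $R_a$, $a\in\mathcal A$, acts transitively on the unit sphere of $V$.*

*Proof.* For a two-dimensional complex subspace $P\subset V$, let $SU(P)$ act on $V$ by fixing $P^\perp$. Call $P$ a *good plane* if $SU(P)\subset G$.

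*Step 1: adjacent vectors $a,b\in\mathcal A$ span a good plane $P$.* The operator $R_aR_b^{-1}$ lies in $SU(P)$, and its trace on $P$ is

$$
2-(1+i)-(1-i)+2|\langle a,b\rangle|^2=\tfrac12.
$$

This is not an algebraic integer, so it is not a sum of roots of unity. Thus $R_aR_b^{-1}$ has infinite order. The compact group $G\cap SU(P)$ is therefore infinite, and its Lie algebra $\mathfrak g\subset\mathfrak{su}(P)\cong\mathbb R^3$ is nonzero.

The subspace $\mathfrak g$ is invariant under conjugation by $R_a$ and by $R_b$. In an orthonormal basis of $P$ starting with $a$, conjugation by $R_a$ sends

$$
\begin{pmatrix}is&z\\-\bar z&-is\end{pmatrix},\qquad s\in\mathbb R,\ z\in\mathbb C,
$$

to the same matrix with $z$ replaced by $-iz$. It is thus a quarter turn of $\mathbb R^3$, whose axis consists of the matrices having $a$ as an eigenvector. Likewise $R_b$ gives a quarter turn. Its axis is different, since $b$ is neither parallel nor orthogonal to $a$.

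The only nonzero proper subspaces invariant under a quarter turn are its axis and the perpendicular plane. Hence $\mathfrak g=\mathfrak{su}(P)$, and $P$ is good.

*Step 2: the good planes through any $a\in\mathcal A$ span $V$.* For a unit vector $a$, let $V_a$ be the sum of all good planes containing $a$. Since $G$ permutes the good planes, $gV_a=V_{ga}$ for $g\in G$.

Let $a,b\in\mathcal A$ be adjacent, with span $P$, and choose $g\in SU(P)\subset G$ with $ga=b$. The range of $g-I$ lies in $P\subset V_a$, so $gV_a=V_a$. Thus $V_b=V_a$. By connectedness, $V_a$ is the same for all $a\in\mathcal A$. It contains $\mathcal A$, so it equals $V$.

*Step 3: transitivity.* Fix $a\in\mathcal A$. Given a unit vector $f\in V$, choose $w$ in the compact orbit $Gf$ that maximizes $\operatorname{Re}\langle w,a\rangle$.

Let $P$ be a good plane through $a$, and let $p$ be the orthogonal projection of $w$ onto $P$. Some element of $SU(P)$ sends $p$ to $\|p\|a$. Maximality then gives $\operatorname{Re}\langle p,a\rangle\ge\|p\|$, so $p=\|p\|a$. Therefore $\langle w,a\rangle\ge0$, and $w-\langle w,a\rangle a$ is orthogonal to $P$.

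By Step 2 this last vector is zero, so $w=a$. Every orbit on the unit sphere thus contains $a$. ∎

## 5. Proof of Theorem 1

We may assume $\|u_0\|=\|u_1\|=1$.

**The grid.** Approximate $u_0$ and $u_1$ by continuous functions with compact support in $\Omega$. Both supports lie in a compact connected set $K\subset\Omega$: cover them by finitely many closed balls in $\Omega$ and join the balls by paths.

Call *blocks* the closed cubes of the grid of mesh $2\ell$ that meet $K$. For small $\ell$ the blocks lie in $\Omega$. By uniform continuity, we can arrange that there are unit vectors $f_0,f_1$, each a linear combination of indicators of blocks, with

$$
\|f_0-u_0\|\le\varepsilon/3,\qquad\|f_1-u_1\|\le\varepsilon/3.
$$

Any two blocks are joined by a chain of blocks in which consecutive ones share a $(d-1)$-dimensional face. Indeed, all grid cubes containing a given point of $K$ are blocks and are joined in this way. So distinct classes of joined blocks would split $K$ into finitely many disjoint nonempty closed sets.

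Cut each block into $2^d$ cubes of side $\ell$, called *cells*. A *domino* is the union of two cells sharing a face. Put

$$
a_D=(2\ell^d)^{-1/2}\,\mathbf 1_D,\qquad\mathcal A=\{a_D: D\text{ a domino}\},\qquad V=\operatorname{span}\mathcal A.
$$

If two dominoes share exactly one cell, then $\langle a_D,a_{D'}\rangle=\frac12$. The cells are connected through their faces, so $\mathcal A$ satisfies the hypothesis of Lemma 5. Each block is tiled by dominoes, so $f_0,f_1\in V$.

**The revival.** Fix a domino $D$. Let $O$ be the union of the interior of $D$ and the interiors of all the remaining cells. Take

$$
\tau=2\ell^2/\pi.
$$

On a cell, the eigenvalues of $-\Delta$ are $\lambda=(\pi/\ell)^2(n_1^2+\dots+n_d^2)$, with integers $n_j\ge1$. So $e^{-i\tau\lambda}=1$, and $e^{i\tau\Delta_O}$ is the identity there.

On $D\cong[0,2\ell]\times[0,\ell]^{d-1}$, the eigenvalues are $\lambda=(\pi/\ell)^2(n_1^2/4+n_2^2+\dots+n_d^2)$. So

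$$
e^{-i\tau\lambda}=(-i)^{n_1^2}=\begin{cases}-i,&n_1\text{ odd},\\ 1,&n_1\text{ even}.\end{cases}
$$

The factor $\sin(n_1\pi x_1/(2\ell))$ is symmetric about $x_1=\ell$ when $n_1$ is odd, and antisymmetric when $n_1$ is even. Thus, on $D$, the operator $e^{i\tau\Delta_O}$ multiplies the symmetric part of a function by $-i$ and fixes its antisymmetric part.

A function $f\in V$ is constant on each cell, so its symmetric part on $D$ is $\langle f,a_D\rangle a_D$. Therefore

$$
e^{i\tau\Delta_O}f=R_{a_D}f\qquad\text{for all }f\in V.
$$

**Conclusion.** By Proposition 4, each $R_{a_D}:V\to V$ is attainable. Since $R_{a_D}^{-1}=R_{a_D}^3$, so is every element of the closed group $G$ that they generate. Lemma 5 gives $g\in G$ with $gf_0=f_1$. Hence some loop has a propagator $U$ with $\|Uf_0-f_1\|\le\varepsilon/3$, and

$$
\|Uu_0-u_1\|\le\|u_0-f_0\|+\|Uf_0-f_1\|+\|f_1-u_1\|\le\varepsilon.\qquad∎
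$$

## 6. Complements: proof of Theorem 2

### Part (a)

In Lemma 5, transitivity and the identity $gR_ag^{-1}=R_{ga}$ show that $G$ contains $R_v$ for every unit vector $v\in V$. Every plane is spanned by two adjacent unit vectors, so the argument of Step 1 shows that every plane is good.

It follows that $G$ is transitive on orthonormal $k$-tuples whenever $k<\dim V$. Indeed, once the first $j-1$ vectors are in place, the $j$-th vector and its target lie in a plane $P$ orthogonal to them, and we use $SU(P)$.

Now repeat Section 5, approximating all members of the two families on the same grid and applying Gram–Schmidt to each family of approximations. For small $\ell$ we have $\dim V>k$, where $k$ is the size of the families. This proves (a).

### Parts (b) and (c)

Let $\Lambda_\rho f=\rho^{-d/2}f(\cdot/\rho)$. If a loop $h_t$ has propagator $U$ on $\Omega$, then the loop $\rho\,h_{t/\rho^2}(\cdot/\rho)$ has propagator $\Lambda_\rho U\Lambda_\rho^{-1}$ on $\rho\Omega$. Its speed is divided by $\rho$ and its duration is multiplied by $\rho^2$. We therefore dilate $\Omega$ to $\rho\Omega$, run a rescaled loop, and dilate back.

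For the dilation take $\Omega(t)=r(t)\Omega$, where $r$ is smooth and positive, equals $1$ near the initial time, and equals $\rho$ near the final time. This comes from a motion: take the flow at time $\log r(t)$ of a compactly supported vector field equal to $x$ on a large ball. For the return, run the same motion backwards.

The classical substitution $u=e^{i\dot r|x|^2/(4r)}\Lambda_rw$ (see [7, 8] and [10, §5.1]) turns (1), by direct differentiation, into

$$
i\partial_tw=-r^{-2}\Delta_\Omega w+\tfrac14r\ddot r\,|y|^2w,\qquad y\in\Omega. \tag{4}
$$

The phase factor equals $1$ at both ends of the dilation. Let $M$ and $M'$ be the propagators of (4) for the outward and return trips. The complete loop then has propagator $M'UM$.

Suppose that, along a sequence of dilations,

$$
Mu_0\to w_0\quad\text{and}\quad(M')^{-1}u_1\to w_1\quad\text{in }L^2(\Omega). \tag{5}
$$

Then $\|w_0\|=\|w_1\|$, and Theorem 1 gives one fixed loop with $\|Uw_0-w_1\|\le\varepsilon/2$. For all late terms of the sequence, $\|M'UMu_0-u_1\|\le\varepsilon$.

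Two observations will give (5). First, by Duhamel's formula, the propagator of (4) over a time interval $J$ is

$$
e^{is\Delta_\Omega}+O\Big(\int_Jr|\ddot r|\,dt\Big),\qquad s=\int_Jr^{-2}\,dt, \tag{6}
$$

in operator norm, with a constant depending only on $\Omega$. Second, every orbit $\{e^{is\Delta_\Omega}f:s\in\mathbb R\}$ is relatively compact in $L^2(\Omega)$, because $\Delta_\Omega$ has an orthonormal basis of eigenfunctions.

*Proof of (b).* For each $n$, take a dilation with $\rho=n$. Slowing it down by a factor $L$ divides both its speed and $\int r|\ddot r|\,dt$ by $L$, so we can make both less than $1/n$. By (6) and compactness, (5) holds along a subsequence. The speed of the rescaled fixed loop is $O(1/n)$. So the complete loop has speed at most $\delta$ for large $n$.

*Proof of (c).* Put $\sigma=\delta/3$. Fix a smooth positive function $r_*$ on $[0,\sigma/2]$, equal to $1$ near $0$ and to $\sigma-t$ near $\sigma/2$. Fix a smooth positive function $m$ on $[0,\infty)$, equal to $1$ near $0$, with $m(s)=s$ for $s\ge1$. For $0<\rho<\sigma/2$ define

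$$
r(t)=\begin{cases}r_*(t),&0\le t\le\sigma/2,\\ \rho\,m\big((\sigma-t)/\rho\big),&\sigma/2\le t\le\sigma.\end{cases}
$$

This is a smooth dilation from $1$ to $\rho$. Its first half does not depend on $\rho$. On its second half,

$$
\int_{\sigma/2}^\sigma r|\ddot r|\,dt=\rho\int_0^1m|m''|\,ds.
$$

By (6),

$$
M=\big(e^{is\Delta_\Omega}+O(\rho)\big)M_*,\qquad M'=M_*'\big(e^{is\Delta_\Omega}+O(\rho)\big),
$$

where $s$ depends on $\rho$ but the unitary operators $M_*$ and $M_*'$ do not. By compactness, (5) holds along a sequence $\rho\to0$. The complete loop lasts $2\sigma+O(\rho^2)$, which is at most $\delta$ for small $\rho$. ∎

## References

1. D. L. Aronstein and C. R. Stroud, Jr., *Fractional wave-function revivals in the infinite square well*, Phys. Rev. A 55 (1997), 4526–4537.
2. A. Balmaseda, D. Lonigro and J. M. Pérez-Pardo, *On global approximate controllability of a quantum particle in a box by moving walls*, arXiv:2208.13475.
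3. K. Beauchard, *Controllability of a quantum particle in a 1D variable domain*, ESAIM Control Optim. Calc. Var. 14 (2008), 105–147.
4. K. Beauchard and E. Pozzoli, *Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms*, arXiv:2410.02383.
5. A. Bouland and S. Aaronson, *Generation of universal linear optics by any beamsplitter*, arXiv:1310.6718.
6. P. O. Boykin, T. Mor, M. Pulver, V. Roychowdhury and F. Vatan, *A new universal and fault-tolerant quantum basis*, Inform. Process. Lett. 75 (2000), 101–107.
7. Y. B. Band, B. Malomed and M. Trippenbach, *Adiabaticity in nonlinear quantum dynamics: Bose–Einstein condensate in a time-varying box*, Phys. Rev. A 65 (2002), 033607.
8. S. W. Doescher and M. H. Rice, *Infinite square-well potential with a moving wall*, Amer. J. Phys. 37 (1969), 1246–1249.
9. A. Duca and R. Joly, *Schrödinger equation in moving domains*, Ann. Henri Poincaré 22 (2021), 2029–2063; arXiv:2006.02082.
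10. A. Duca, R. Joly and D. Turaev, *Control of the Schrödinger equation by slow deformations of the domain*, Ann. Inst. H. Poincaré Anal. Non Linéaire 41 (2024), 511–553; arXiv:2203.00486.
11. J. Milnor, *Topology from the Differentiable Viewpoint*, University Press of Virginia, 1965.
12. L. Morey, R. I. Nepomechie, C. Tamon and L. Vinet, *Programmable multiports from fractional revival on spin junctions*, arXiv:2612.13920.
13. I. Moyano, *Controllability of a 2D quantum particle in a time-varying disc with radial data*, arXiv:1611.10192.
14. M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, *Experimental realization of any discrete unitary operator*, Phys. Rev. Lett. 73 (1994), 58–61.
15. D. Turaev, *Exponential energy growth due to slow parameter oscillations in quantum mechanical systems*, Phys. Rev. E 93 (2016), 050203.

Theorem and section numbers for [9] and [10] refer to the arXiv versions.
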